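\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Undecidability of the Existence and Rigidity of CR Embeddings of Real Hypersurfaces into Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a real-algebraic Levi-nondegenerate hypersurface of signature $l\ge 2$ embeds into a hyperquadric $Q^N_l$ of the same signature for some $N$. Thus the CR complexity is not computable, and its finite values have no computable bound. Among hypersurfaces of bounded CR complexity, no algorithm distinguishes the super-rigid ones from those that are not even partially rigid. Each statement already holds for a single pencil of hypersurfaces in $\mathbb{C}^6$. The embedding problem remains undecidable when a signature difference is allowed, even for compact strongly convex hypersurfaces.
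\end{abstract}

\section{Introduction}

Two questions organize the study of mappings into hyperquadrics: which real hypersurfaces can be embedded, and to what extent an embedding is unique. Most real-analytic hypersurfaces admit no embedding; see \cite{Fo86}, \cite{Za}, and \cite{KX}, where the problem of characterizing the embeddable ones is posed. On the other hand, Webster \cite{We} embedded every real-algebraic Levi-nondegenerate hypersurface into some hyperquadric. His construction does not preserve the signature, and for algebraic hypersurfaces the problem is therefore to decide when a target of \emph{prescribed} signature will do. Huang and Zhang \cite{HZh} found an obstruction in the sign of the Chern--Moser--Weyl tensor. Compact algebraic hypersurfaces with no embedding of the same signature were given by Huang and Zaitsev \cite{HZa} in positive signature and by Huang and Xiao \cite{HX} in signature zero.

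The signature also governs uniqueness. Baouendi and Huang \cite{BH} discovered super-rigidity for mappings between hyperquadrics of the same positive signature, and positive signature differences were treated in \cite{BEH2} and \cite{GLV}. For a curved source, the theorems assume small CR complexity. Under this assumption Baouendi, Ebenfelt and Huang \cite{BEH1} proved super-rigidity, and Ebenfelt and Shroff \cite{ES} proved partial rigidity when the signature difference is also small. One would like to be able to compute the CR complexity of a given hypersurface, and to recognize rigidity when the complexity is not small. In this paper we show that both tasks are impossible in general.

Let $M\subset\mathbb{C}^{n+1}$ be a real-analytic hypersurface that is Levi-nondegenerate of signature $l\le n/2$ at $p$. For $l'\le N/2$, let $Q^N_{l'}\subset\mathbb{CP}^{N+1}$ be the zero set of the Hermitian form
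\[
\langle c,c\rangle=-\sum_{j=0}^{l'}|c_j|^2+\sum_{j=l'+1}^{N+1}|c_j|^2 .
\]
An \emph{embedding} of $(M,p)$ into $Q^N_{l'}$ is a germ at $p$ of a holomorphic mapping that sends $M$ into $Q^N_{l'}$ and is CR transversal at $p$. When $l>0$, the Lewy extension theorem shows that this includes all smooth CR transversal mappings. The \emph{CR complexity} $\mu(M,p)$ is the least value of $N-n$ for which $(M,p)$ embeds into $Q^N_l$, and is $\infty$ if there is no such $N$.

A subset $E$ of $\mathbb{N}=\{1,2,\ldots\}$ is \emph{recursively enumerable} if some Turing machine halts on exactly the inputs $t\in E$. We fix such a set and such a machine, with one-sided tape and unary input, and write $\tau(t)$ for its running time. By a \emph{pencil of signature $l$} we mean a family
\[
M_t=\{\rho'+t\rho''=0\}\subset\mathbb{C}^{n+1},\qquad \rho',\rho''\in\mathbb{Z}\big[|Z_1|^2,\ldots,|Z_{n+1}|^2\big],
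\]
such that for every $t\in\mathbb{N}$ the set $M_t$ is a smooth Levi-nondegenerate hypersurface of signature $l$ near $p=(0,\ldots,0,1)$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge5$ and $2\le l\le n/2$, and let $E\subset\mathbb{N}$ be recursively enumerable. There is a pencil of signature $l$ in $\mathbb{C}^{n+1}$ such that
\[
\mu(M_t,p)<\infty\quad\Longleftrightarrow\quad t\in E .
\]
Moreover, if $(M_t,p)$ embeds into $Q^N_l$, then $N+2\ge 2^{\tau(t)}/48$.
\end{theorem}

The second result concerns hypersurfaces that are known to be embeddable.

\begin{theorem}\label{rigid}
Let $n$, $l$ and $E$ be as in Theorem \ref{main}. There is a pencil of signature $l$ in $\mathbb{C}^{n+1}$ such that $\mu(M_t,p)$ is bounded independently of $t$ and the following hold.
\begin{description}
\item[(a)] If $t\notin E$, then $(M_t,p)$ is super-rigid. That is, there is an embedding $f_0$ into some $Q^{N_0}_l$ such that every embedding into any $Q^N_l$ has the form $T\circ\iota\circ f_0$, where $\iota$ is the standard linear inclusion and $T$ is an automorphism of $Q^N_l$.
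\item[(b)] If $t\in E$, then $(M_t,p)$ is not even partially rigid. That is, for arbitrarily large $N$ it has an embedding into $Q^N_l$ whose image lies in no hyperplane.
\end{description}
\end{theorem}

Finally, we allow a signature difference. This covers strictly pseudoconvex sources.

\begin{theorem}\label{diff}
Let $l'\ge2$, $0\le l<l'$ and $n\ge 2l'+2$, and let $E\subset\mathbb{N}$ be recursively enumerable. There are a real polynomial $\tilde\rho_t$ on $\mathbb{C}^{n+1}$ and a point $\tilde p_t$, with coefficients and coordinates in $\mathbb{Z}[t]$, such that the following hold for $t\in\mathbb{N}$. The set $\tilde M_t=\{\tilde\rho_t=0\}$ is a smooth Levi-nondegenerate hypersurface of signature $l$ near $\tilde p_t$, and $(\tilde M_t,\tilde p_t)$ embeds into $Q^N_{l'}$ for some $N$ if and only if $t\in E$. If $l=0$, the connected component of $\tilde M_t$ through $\tilde p_t$ is a compact strongly convex hypersurface, and for $t\in E$ it embeds globally by a polynomial mapping.
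\end{theorem}

Taking for $E$ a set that is not decidable, we obtain the following.

\begin{corollary}
Fix $n\ge5$ and $2\le l\le n/2$, and consider Levi-nondegenerate germs $(M,p)$ of signature $l$ in $\mathbb{C}^{n+1}$, given by polynomials with integer coefficients. No algorithm decides whether $\mu(M,p)$ is finite. No computable function of the polynomial bounds $\mu(M,p)$ whenever it is finite. No algorithm decides, for germs of finite complexity, whether they are super-rigid or whether they are partially rigid.
\end{corollary}

\begin{remark}\label{jets}
No obstruction that depends on a finite jet of $M_t$ at $p$ can detect the non-embeddability in Theorem \ref{main}. We shall see that every $M_t$ agrees at $p$, to any prescribed order, with a hypersurface of finite CR complexity.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{rigid} cover all pairs $(n,l)$ with $l\ge2$ except $(4,2)$. The construction needs three negative squares in the target, and we prove nothing about targets of signature $0$ or $1$.
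\end{remark}

An embedding amounts to a multiple of the defining function with few negative squares. We construct hypersurfaces for which this condition becomes an arbitrarily prescribed system of linear inequalities between power series in two variables (Theorem \ref{encode}), and we use such a system to simulate the Turing machine. Undecidability is known for some related algebraic problems, namely linear equations in polynomials with nonnegative coefficients \cite{Na} and positivity in tensor products of free algebras \cite{MSZ}. We do not use these results. Theorems \ref{main} and \ref{rigid} are deduced from Theorem \ref{encode} in section 6, and Theorem \ref{diff} is proved in section 8.

\section{Two Elementary Lemmas}

For formal power series with real coefficients, $f\le g$ will mean that every coefficient of $g-f$ is nonnegative.

\begin{lemma}\label{iterate}
Let $q\ge0$ and $q(0)=0$. If $f\le s+qf$, then $f\le s/(1-q)$. In particular, $0\le f\le qf$ implies $f=0$.
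\end{lemma}

\begin{proof}
Multiply $s-(1-q)f\ge0$ by $1+q+q^2+\cdots\ge0$.
\end{proof}

A real-valued series $r=\sum r_{\alpha\beta}Z^\alpha\bar Z^\beta$ has a Hermitian matrix of coefficients. We write $r\succeq0$ if this matrix is positive semidefinite, and we call its rank the \emph{rank} of $r$. The next lemma will turn the finite dimension of the target into an inequality.

\begin{lemma}\label{trace}
Let $c=\sum c_{ij}\lambda^i\bar\lambda^j$ be a series in one complex variable with $c\succeq0$ and $1-(1-|\lambda|^2)c\succeq0$. Then $\sum_i c_{ii}\le\operatorname{rank}c$.
\end{lemma}

\begin{proof}
We have
\[
\frac{1}{1-|\lambda|^2}-c=\sum_{k\ge0}|\lambda|^{2k}\big(1-(1-|\lambda|^2)c\big)\succeq0 .
\]
Hence every finite principal submatrix of $(c_{ij})$ has its eigenvalues in $[0,1]$, and at most $\operatorname{rank}c$ of them are nonzero.
\end{proof}

\section{Preliminaries}

We recall some standard facts about Hermitian forms; see \cite{DA}. Let $r$ be a real-valued real-analytic germ. We denote by $\nu(r)$ its number of \emph{negative squares}, that is, the supremum of the number of negative eigenvalues of the finite principal submatrices of its matrix of Taylor coefficients. If
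\[
r=\sum_{j=1}^k\pm|f_j|^2
\]
with $f_j$ holomorphic, then $r$ has rank at most $k$ and $\nu(r)$ is at most the number of minus signs. Both bounds are attained if the $f_j$ are linearly independent. Every $r$ of finite rank has a representation with independent $f_j$, and these are polynomials if $r$ is.

Consequently, for $r$ of finite rank, $\nu(r)$ does not depend on the base point or on the coordinates. It is unchanged when $r$ is multiplied by $|g|^2$ with $g\not\equiv0$ holomorphic. It does not increase under restriction to a complex submanifold, or on passing to a coefficientwise limit.

The \emph{diagonal part} of $r=\sum r_{\alpha\beta}Z^\alpha\bar Z^\beta$ is the series $r^\flat=\sum r_{\alpha\alpha}x^\alpha$ in the variables $x_j=|Z_j|^2$. If $r\succeq0$, then $r^\flat\ge0$, and $r_{\alpha\alpha}=0$ forces the whole row and column with index $\alpha$ to vanish. If $C$ is a polynomial in the $x_j$, then $(Cr)^\flat=Cr^\flat$.

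Now let $\rho$ be a defining function of a Levi-nondegenerate germ $(M,p)$. An embedding into $Q^N_{l'}$ has a holomorphic \emph{lift} $F$ with values in $\mathbb{C}^{N+2}\setminus\{0\}$, and
\begin{equation}\label{lift}
\langle F(Z),F(\zeta)\rangle=a(Z,\bar\zeta)\,\rho(Z,\bar\zeta),\qquad a(p,\bar p)\neq0 .
\end{equation}
The last condition is CR transversality. We call $a$ the \emph{multiplier} of $F$. Thus $a\rho$ has rank at most $N+2$ and $\nu(a\rho)\le l'+1$. Conversely, if $a(p,\bar p)\ne0$ and $a\rho$ has finite rank and at most $l'+1$ negative squares, then $a$ is the multiplier of an embedding into some $Q^N_{l'}$.

The Gram matrix of $F,\partial F/\partial Z_1,\ldots,\partial F/\partial Z_{n+1}$ at a point of $M$ is the bordered complex Hessian of $a\rho$. A bordered Hessian has one more eigenvalue of each sign than the Levi form. In particular, if a defining function $r$ of finite rank has a Levi form with $k$ negative eigenvalues at some point, then
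\begin{equation}\label{levi}
\nu(r)\ge k+1 .
\end{equation}

\section{Hypersurfaces Fibered by Hyperquadrics}

In this section $Z=(s,\eta)\in\mathbb{C}^{n+1-k}\times\mathbb{C}^k$ with $k\ge2$, and $M$ is the zero set of
\begin{equation}\label{fibered}
\rho=\rho_0(s,\bar s)+\sum_{i=1}^k\rho_i(s,\bar s)|\eta_i|^2,
\end{equation}
where the $\rho_i$ are real polynomials. We assume that $\rho_i\equiv1$ for some $i\ge1$. We fix a point $q=(s^0,\eta^0)\in M$ at which none of $\rho_0,\ldots,\rho_k$ vanishes. Then $\rho$ is an irreducible polynomial in $(Z,\bar Z)$, and near $q$ the \emph{fibers} $M\cap\{s=\mathrm{const}\}$ are nondegenerate hyperquadrics.

The first lemma is a fiberwise form of the super-rigidity in \cite{BH}. The fibers may have smaller signature than the target, so we give a direct proof.

\begin{lemma}\label{fiber}
Suppose that $M$ is Levi-nondegenerate of signature $l$ at $q$ and that the fiber through $q$ has indefinite Levi form. Then every embedding of $(M,q)$ into $Q^N_l$ has a lift with multiplier $\pm a_1(s,\bar s)$, where $a_1(s,\bar s^0)\equiv1$.
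\end{lemma}

\begin{proof}
Let $F$ be a lift with multiplier $a$, and let $q'\in M$ be close to $q$. Let $T$ be the span of $F$ and its first derivatives at $q'$. By section 3, $T$ is nondegenerate and has at least $l+1$ negative directions. Hence $T^\perp$ is positive definite.

Let $v\neq0$ be a Levi-null complex tangent vector of the fiber at $q'$. Since $\rho$ is affine in $\eta$ and in $\bar\eta$, we have $\rho(q'+\lambda v,\overline{q'+\lambda' v})=0$ for all $\lambda,\lambda'\in\mathbb{C}$. Put
\[
G(\lambda)=F(q'+\lambda v)/a(q'+\lambda v,\bar q').
\]
By \eqref{lift},
\[
\langle G(\lambda),F(q')\rangle=0,\qquad
\Big\langle G(\lambda),\frac{\partial F}{\partial Z_j}(q')\Big\rangle=\frac{\partial\rho}{\partial\bar\zeta_j}(q'+\lambda v,\bar q'),
\]
and the right side is affine in $\lambda$. Therefore $G=G_1+G_2$, where $G_1$ is affine with values in $T$ and $G_2$ has values in $T^\perp$. Since $G(0),G'(0)\in T$, we have $G_2=O(\lambda^2)$. In the identity
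\[
0=\langle G,G\rangle=\langle G_1,G_1\rangle+\langle G_2,G_2\rangle
\]
the first term has degree at most two and the second is $O(|\lambda|^4)$. Both terms therefore vanish. Thus $G_2=0$ and $G$ is affine.

For $\zeta$ near $q$ we now have
\[
\langle G(\lambda),F(\zeta)\rangle=\frac{a(q'+\lambda v,\bar\zeta)}{a(q'+\lambda v,\bar q')}\;\rho(q'+\lambda v,\bar\zeta),
\]
where the left side and the last factor are affine in $\lambda$. By Levi-nondegeneracy there is a point $\zeta$ near $q'$ at which the last factor has a simple zero at $\lambda=0$. For all nearby $\zeta$ the two affine functions have a common zero, so the fraction does not depend on $\lambda$. By the identity theorem this holds for all $\zeta$ near $q$.

It follows that, for fixed $\zeta$, the holomorphic function $\Phi(Z)=a(Z,\bar\zeta)/a(Z,\bar q)$ has zero derivative along $v$ at $q'$. The null vectors of an indefinite Hermitian form span the whole space. So $\Phi$ is annihilated by the $(1,0)$ and $(0,1)$ tangent vector fields of each fiber, and hence by their brackets. Thus $\partial\Phi/\partial\eta$ vanishes on $M$, and therefore identically. By Hermitian symmetry the function
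\[
a_1(Z,\bar\zeta)=\frac{a(Z,\bar\zeta)\,a(q,\bar q)}{a(Z,\bar q)\,a(q,\bar\zeta)}
\]
does not depend on the fiber coordinates of either argument. The required lift is $|a(q,\bar q)|^{1/2}F(Z)/a(Z,\bar q)$.
\end{proof}

The second lemma is needed only for Theorem \ref{diff}. Its proof uses the linear spaces attached to Segre varieties, as in Forstneri\v{c}'s rationality theorem \cite{Fo89}. We also use the classical fact that a holomorphic function on a polydisc which is rational in each variable separately is rational \cite[Chapter IX]{BM}.

\begin{lemma}\label{rational}
If $(M,q)$ is Levi-nondegenerate and embeds into $Q^N_{l'}$, then there is a nonzero real polynomial $a$ with $\nu(a\rho)\le l'+1$.
\end{lemma}

\begin{proof}
For germs $G,G'$ at $q$ of holomorphic mappings into $\mathbb{C}^{N+2}$, write $G\perp G'$ if $\langle G(Z),G'(\zeta)\rangle=0$ whenever $\rho(Z,\bar\zeta)=0$. This relation is symmetric. We claim that for every finite set $\mathcal G$ of germs there are finitely many polynomial mappings $P_i\perp\mathcal G$ with the following property: every germ $G'\perp\mathcal G$ satisfies $G'(Z)\in\operatorname{span}\{P_i(Z)\}$ for generic $Z$.

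Choose neighborhoods so that the Segre varieties $S_Z=\{\zeta:\rho(Z,\bar\zeta)=0\}$ are connected graphs, and let
\[
V(Z)=\{c\in\mathbb{C}^{N+2}:\langle c,G(\zeta)\rangle=0\ \text{ for all }\zeta\in S_Z,\ G\in\mathcal G\}.
\]
Let $\mathcal L_1,\ldots,\mathcal L_n$ be a basis of the $(0,1)$ vector fields in $\zeta$ tangent to $S_Z$, with coefficients polynomial in $(Z,\bar\zeta)$. For any one point $\zeta\in S_Z$, Taylor's theorem shows that $V(Z)$ is the solution space of the linear equations
\begin{equation}\label{segre}
\mathcal L^\alpha\langle c,G(\zeta)\rangle=0,\qquad G\in\mathcal G,\quad |\alpha|\ge0 .
\end{equation}
First let $\bar\zeta$ depend holomorphically on $Z$. We see that outside a proper analytic subset $V(Z)$ has constant dimension, and has a basis in reduced echelon form whose entries are holomorphic. Next keep $\zeta$ fixed. Then the equations \eqref{segre} are polynomial in $Z$, so by Cramer's rule these entries are rational along $S_\zeta$.

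Introduce the birational coordinates $(s,\theta)$ near $q$, where
\[
\theta_i=\eta_i\,\rho_i(s,\bar s^0)/\rho_0(s,\bar s^0).
\]
The Segre variety of $(s^0,\omega)$ is $\{1+\sum\theta_i\bar\omega_i=0\}$. These varieties are products of the $s$-space with the members of an open set of affine hyperplanes. Since $k\ge2$, the $\theta$-space has a basis consisting of vectors nearly parallel to the hyperplane with $\omega=\eta^0$. In the corresponding coordinates, every line through a point near $q$ and parallel to a coordinate axis lies in one of these Segre varieties. Hence the entries of the basis of $V(Z)$ are separately rational, and therefore rational. Clearing denominators proves the claim.

Let $F$ be a lift of the embedding. Apply the claim to $\{F\}$ to obtain mappings $P_i$, and then to $\{P_i\}$ to obtain mappings $P'_j$. Since $F\perp F$ and $F\perp P_i$, the vector $F(Z)$ lies generically in both $\operatorname{span}\{P_i(Z)\}$ and $\operatorname{span}\{P'_j(Z)\}$. The first inclusion gives $P'_j\perp F$. Hence $P'_j(Z)\in\operatorname{span}\{P_i(Z)\}$ generically, and so $P'_j\perp P'_{j'}$ for all $j,j'$. The second inclusion shows that the functions $\langle P'_j,P'_{j'}\rangle$ do not all vanish, because $\langle F,F\rangle\not\equiv0$. So some constant linear combination $P$ of the $P'_j$ has $\langle P,P\rangle\not\equiv0$ and $P\perp P$. Since $\rho$ is irreducible, $\langle P,P\rangle=a\rho$ for a polynomial $a$.
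\end{proof}

\section{Linear Inequalities and Turing Machines}

We record the state of the machine in the scanned cell, in the usual way. This gives a finite alphabet $\Gamma$, containing distinct symbols $\#,\mathsf s,\mathsf 1,\mathsf 0,\mathsf h$, and a function $\phi:\Gamma^3\to\Gamma$ with the following property. Define an array $c(i,j)$, $i,j\ge0$, by taking the row $j=0$ to be $\#\,\mathsf s\,\mathsf 1^t\,\mathsf 0\,\mathsf 0\cdots$ and setting
\[
c(0,j+1)=\#,\qquad c(i,j+1)=\phi\big(c(i-1,j),c(i,j),c(i+1,j)\big)\quad(i\ge1).
\]
Then the halting symbol $\mathsf h$ occurs in the array if and only if $t\in E$, and it does not occur in a row $j<\tau(t)$.

We translate this into a finite system $\mathcal T_t$ of linear equations and inequalities in $\mathbb{R}[[x,y]]$. Put $X=2x$ and $Y=2y$. The unknown series are
\[
D_1,\ D_2,\ I,\ V,\ V',\ R,\ S_\#,\ S_{\mathsf 1},\ S_{\mathsf 0},\ U_\omega,\ U_{\alpha\beta\gamma}\qquad(\omega,\alpha,\beta,\gamma\in\Gamma).
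\]
We also set $S_{\mathsf s}=X$, and $S_\omega=0$ for the remaining symbols. The system is
\begin{gather}
\begin{gathered}
D_1=t,\qquad 2D_2=(t-1)D_1,\\
0\le I=1+D_1(X-1)+D_2(X-1)^2+(X-1)^3V,
\end{gathered}\label{T1}\\[4pt]
S_\#\le1+YS_\#,\qquad (1-X)S_{\mathsf 1}=X^2(1-I),\qquad S_{\mathsf 0}\le X^2I+XS_{\mathsf 0},\label{T2}\\[4pt]
\begin{gathered}
0\le U_{\alpha\beta\gamma}\le XYU_\alpha,\qquad U_{\alpha\beta\gamma}\le YU_\beta,\qquad XU_{\alpha\beta\gamma}\le YU_\gamma,\\
0\le U_\omega\le S_\omega+\sum_{\phi(\alpha,\beta,\gamma)=\omega}U_{\alpha\beta\gamma},
\end{gathered}\label{T3}\\[4pt]
0\le YR\le YU_{\mathsf h}+XR,\qquad R\ge1+(X-1)V'.\label{T4}
\end{gather}
Its coefficients lie in $\mathbb{Z}[x,y]$ and depend affinely on $t$. We call a series \emph{tame} if, for each $j$, the coefficient of $y^j$ converges for $|x|<1$. Such coefficients can be evaluated and differentiated at $X=1$.

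\begin{lemma}\label{machine}
Let $t\in\mathbb{N}$.
\begin{description}
\item[(a)] If $t\in E$, then $\mathcal T_t$ has a polynomial solution.
\item[(b)] If $\mathcal T_t$ has a tame solution, then $t\in E$. Moreover $R(1/2,0)\ge1$, and $R(x,0)$ has no terms of degree less than $\tau(t)$.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $c(i_0,j_0)=\mathsf h$ and choose $K\ge\max(i_0+j_0,t+2)$. Take $I=X^t$, which has the form \eqref{T1} by Taylor's formula, and
\[
S_\#=\sum_{j=0}^KY^j,\qquad S_{\mathsf 1}=\sum_{i=2}^{t+1}X^i,\qquad S_{\mathsf 0}=\sum_{i=t+2}^KX^i .
\]
Along with any cell $(i,j)$ having $i,j\ge1$, the triangle $i+j\le K$ contains its three predecessors $(i-1,j-1)$, $(i,j-1)$, $(i+1,j-1)$. Let $U_\omega$ be the sum of $X^iY^j$ over the cells of the triangle that carry $\omega$. Let $U_{\alpha\beta\gamma}$ be the corresponding sum over the cells with $i,j\ge1$ whose predecessors carry $\alpha,\beta,\gamma$. Then \eqref{T2} and \eqref{T3} hold. Finally, \eqref{T4} holds with
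\[
R=\sum_{k=0}^{j_0}X^{i_0+k}Y^{j_0-k},\qquad V'=\frac{X^{i_0+j_0}-1}{X-1}.
\]

(b) Write $I=\sum I_{ij}X^iY^j$. Evaluating \eqref{T1} at $X=1$ gives $\sum_iI_{ij}=0$ for $j\ge1$, so these coefficients vanish. For $j=0$ we obtain
\[
\sum I_{i0}=1,\qquad\sum iI_{i0}=t,\qquad\sum i(i-1)I_{i0}=t(t-1).
\]
Hence $\sum(i-t)^2I_{i0}=0$, and $I=X^t$. By \eqref{T2} and Lemma \ref{iterate},
\[
S_\#\le\frac1{1-Y},\qquad S_{\mathsf 1}=X^2+\cdots+X^{t+1},\qquad S_{\mathsf 0}\le\frac{X^{t+2}}{1-X}.
\]
So the coefficient of $X^iY^j$ in $S_\omega$ can be positive only if $c(i,j)=\omega$. By \eqref{T3}, a positive coefficient of $U_{\alpha\beta\gamma}$ at $(i,j)$ requires $i,j\ge1$ and positive coefficients of $U_\alpha,U_\beta,U_\gamma$ at the three predecessors. By induction on $j$, the coefficient of $U_\omega$ at $(i,j)$ can therefore be positive only if $c(i,j)=\omega$.

The first condition in \eqref{T4} reads $0\le R_{ij}\le(U_{\mathsf h})_{ij}+R_{i-1,j+1}$. Thus $R_{i0}>0$ implies $c(i-j,j)=\mathsf h$ for some $j\le i$, so that $t\in E$ and $i\ge\tau(t)$. The second condition gives $R\ge1$ at $x=1/2$, $y=0$. In particular some $R_{i0}$ is positive.
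\end{proof}

\section{Hypersurfaces Attached to Linear Systems}

By a \emph{linear system} we mean a finite list of inequalities
\begin{equation}\label{system}
k_j+\sum_{\sigma=0}^{m-1}h_{j\sigma}b_\sigma\ge0,\qquad j=1,\ldots,J,
\end{equation}
for $m\ge2$ unknown series $b_\sigma\in\mathbb{R}[[x,y]]$. Here $h_{j\sigma}=h'_{j\sigma}+th''_{j\sigma}$, the polynomials $k_j,h'_{j\sigma},h''_{j\sigma}$ lie in $\mathbb{Z}[x,y]$, and $k_j\ge0$. We assume that for each $t\in\mathbb{N}$ some $h_{j\sigma}$ has a negative coefficient.

We call a solution \emph{admissible} if there is a series $P=\sum P_{ij}x^iy^j$, with $P_{ij}\in[0,1]$ nonincreasing in each index, such that
\[
b_0=P+1-P_{00},\qquad \tfrac12P\le b_\sigma\le P\quad(\sigma\ge1).
\]
Let $\xi=(\xi_1,\xi_2,\xi_3)$ be the first three coordinates of $\mathbb{C}^{n+1}$, and put $x_i=|\xi_i|^2$. The following theorem relates embeddings to solutions. We postpone its proof to section 7.

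\begin{theorem}\label{encode}
Let $n\ge5$ and $2\le l\le n/2$. For every linear system there are an integer $L\ge m$ and a pencil $M_t=\{\rho_t=0\}$ of signature $l$ in $\mathbb{C}^{n+1}$ with the following properties for all $t\in\mathbb{N}$. Write
\begin{equation}\label{pack}
b=\sum_{\sigma=0}^{m-1}x_2^\sigma\,b_\sigma(x_1,x_2^L).
\end{equation}
\begin{description}
\item[(a)] Every embedding of $(M_t,p)$ into $Q^N_l$ has a lift whose multiplier $a=a(\xi,\bar\xi)$ satisfies
\[
a\succeq0,\qquad a(\xi,0)\equiv1,\qquad a^\flat=1+x_3b .
\]
Here $(b_\sigma)$ is a solution with $b_\sigma\ge0$ and $b_0(0,0)=1$, and the coefficients of $b_0(x,0)$ have sum at most $N+2$.
\item[(b)] If $(b_\sigma)$ is an admissible solution, then $(1+x_3b)\rho_t$, as a series in $|Z_1|^2,\ldots,|Z_{n+1}|^2$, has exactly $l+1$ negative coefficients.
\end{description}
\end{theorem}

If the solution in (b) is polynomial, we obtain an embedding into some $Q^N_l$ whose lift consists of nonzero multiples of distinct monomials. Its image lies in no hyperplane.

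\begin{proof}[Proof of Theorems \ref{main} and \ref{rigid}]
Rename the unknowns of $\mathcal T_t$ as $u_4,\ldots,u_{m-1}$. Write each of its conditions in the form $k+\sum h_\sigma u_\sigma\ge0$, counting an equation as two inequalities. For new unknowns $b_0,\ldots,b_{m-1}$, put
\[
e=b_2-b_1,\qquad g=b_3-b_1 .
\]
For $\delta\in\{0,1\}$ consider the linear system
\begin{gather}
0\le e\le1,\qquad ke+\sum_{\sigma\ge4} h_\sigma(b_\sigma-b_1)\ge0\ \text{ for each condition of }\mathcal T_t,\label{S1}\\
0\le g\le e+(x+y)g,\qquad xb_1\le b_1+3xg,\label{S2}\\
b_1\le1+(x+y)b_1,\qquad b_1\le b_0\le\delta+2b_1,\qquad b_\sigma\le2b_1\ \ (\sigma\ge2).\label{S3}
\end{gather}
Let $M_t$ be the pencil given by Theorem \ref{encode}. The choice $\delta=0$ will give Theorem \ref{main}, and $\delta=1$ will give Theorem \ref{rigid}.

Suppose first that $t\in E$, and let $(u_\sigma)$ be a polynomial solution of $\mathcal T_t$. For a large integer $K$ put
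\[
P=\sum_{0\le i,j<K}\Big(1-\frac iK\Big)x^iy^j,\qquad e=\frac1{4K},\qquad g=e\sum_{0\le i,j<K}x^iy^j,
\]
and take $b_0=P$, $b_1=\frac34P$ and $b_\sigma=b_1+eu_\sigma$ for $\sigma\ge4$. The coefficients of $e$ and $g$ are at most those of $P/4$. The same is true of the absolute values of the coefficients of $eu_\sigma$ once $K$ is large. Hence $(b_\sigma)$ satisfies the admissibility conditions, and \eqref{S1}--\eqref{S3} hold by inspection for both values of $\delta$. We obtain an embedding into some $Q^N_l$ whose image lies in no hyperplane. Its multiplier is $1+x_3b$, so the bound in Theorem \ref{encode}(a) shows that $N\to\infty$ as $K\to\infty$. This proves the existence statement of Theorem \ref{main}, and Theorem \ref{rigid}(b).

Now let $t$ be arbitrary. Suppose that $(M_t,p)$ embeds into $Q^N_l$, and let $(b_\sigma)$ be the solution given by Theorem \ref{encode}(a). By \eqref{S1}, $e$ is a constant. Write $b_1(x,0)=\sum\beta_ix^i$. Lemma \ref{iterate} gives $g\le e/(1-x-y)$, so \eqref{S2} and \eqref{S3} yield
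\begin{equation}\label{slow}
\beta_i\ge\beta_0-3ei,\qquad\sum_i\beta_i\le N+2 .
\end{equation}
If $e=0$, this forces $\beta_0=0$. Then $b_1\le(x+y)b_1$, so $b_1=0$, and \eqref{S3} gives
\begin{equation}\label{trivial}
\delta=1,\qquad b_0=1,\qquad b_\sigma=0\quad(\sigma\ge1).
\end{equation}
If $e>0$, the series $u_\sigma=(b_\sigma-b_1)/e$ solve $\mathcal T_t$. They are tame, because
\begin{equation}\label{bound}
-b_1\le eu_\sigma\le b_1\le\frac1{1-x-y}.
\end{equation}
Hence $t\in E$ by Lemma \ref{machine}.

Let $\delta=0$. Then \eqref{trivial} is impossible, so $e>0$ and $t\in E$. By \eqref{bound} the coefficients of $eR(x,0)$ are at most $1$, and Lemma \ref{machine} gives
\[
e\le eR(1/2,0)\le2^{1-\tau(t)}.
\]
Since $b_0\le2b_1$, we have $\beta_0\ge1/2$. By \eqref{slow},
\[
N+2\ge\sum_{i\ge0}\max\big(\tfrac12-3ei,\,0\big)\ge\frac1{24e}\ge\frac{2^{\tau(t)}}{48}.
\]
This completes the proof of Theorem \ref{main}.

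Let $\delta=1$. For every $t$, \eqref{trivial} is an admissible solution, with $P=0$. It gives an embedding $f_0$ into $Q^{N_0}_l$ with monomial lift $F_0$ and multiplier $1+|\xi_3|^2$. The degree of $\rho_t$ is bounded, so $N_0$ is bounded.

Suppose that $t\notin E$, and let $F$ be the lift of any embedding into $Q^N_l$, normalized as in Theorem \ref{encode}(a). Then \eqref{trivial} holds, so $a^\flat=1+x_3$. Since $a\succeq0$ and $a(\xi,0)\equiv1$, we have $a=1+|\xi_3|^2$. Thus
\[
\langle F(Z),F(\zeta)\rangle=\langle F_0(Z),F_0(\zeta)\rangle .
\]
The values of $F_0$ span $\mathbb{C}^{N_0+2}$. Hence $F(Z)\mapsto F_0(Z)$ extends to a linear map, preserving the forms, from the span of the values of $F$ onto $\mathbb{C}^{N_0+2}$. A vector in its kernel is null and is orthogonal to a negative subspace of dimension $l+1$, so it is zero. Therefore $F$ is the composition of $F_0$ with a linear isometric inclusion, and Witt's theorem gives Theorem \ref{rigid}(a).
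\end{proof}

To justify Remark \ref{jets}, let $\delta=0$ and take $P=\sum_{i,j\ge0}x^iy^j$, $b_0=P$ and $b_\sigma=\frac34P$ for $\sigma\ge1$. This is an admissible solution for every $t$. Truncate $(1+x_3b)\rho_t$ at a high degree in $\xi$. The result is a polynomial with $l+1$ negative squares whose zero set agrees with $M_t$ to high order at $p$.

\section{Proof of Theorem \ref{encode}}

We first construct the pencil. Put $d=2m+1$ and $L=(J+1)d$. For $f\in\mathbb{R}[[x,y]]$ write $f^*=f(x_1,x_2^L)$, and let $|f|$ be the series formed from the absolute values of the coefficients of $f$. The \emph{residue} of a monomial is its exponent of $x_2$ modulo $L$. Define
\begin{align*}
A&=-1+x_1+2x_2+x_2^L,\\
B&=-1+2x_1^2+2x_2^{2L}+x_3B_1,\qquad B_1=(1+x_1)(1+x_2^L)\sum_{\sigma=0}^{m-1}x_2^\sigma .
\end{align*}
Put $W_j=2\sum_\sigma(|h'_{j\sigma}|+t|h''_{j\sigma}|)$, and let $H=H_0+x_3H_1+x_3^2H_2$, where
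\begin{align*}
H_0&=1+\sum_{j=1}^Jx_2^{jd}\,W_j^*\sum_{i=1}^mx_2^i,\\
H_1&=A+\sum_{j=1}^Jx_2^{jd}\Big(\sum_{\sigma=0}^{m-1}x_2^{m-\sigma}h_{j\sigma}^*+(1+x_2^{m+1})W_j^*\Big),\\
H_2&=1+\sum_{j=1}^Jx_2^{jd}\Big(x_2^mk_j^*+W_j^*\sum_{0\le i\le2m,\ i\ne m}x_2^i\Big).
\end{align*}
In coordinates $Z=(\xi,u,z,w)\in\mathbb{C}^3\times\mathbb{C}^{l-1}\times\mathbb{C}^{n-l-2}\times\mathbb{C}$ we set
\begin{equation}\label{rho}
\rho=\rho_t=A+B|u|^2+|z|^2+H|w|^2 .
\end{equation}
This polynomial has integer coefficients and is affine in $t$. Our hypotheses give $l-1\ge1$ and $n-l-2\ge1$. Modulo terms of degree at least two in $(x_1,x_2,x_3)$,
\[
A\equiv-1+x_1+2x_2,\qquad B\equiv-1+x_3,\qquad H\equiv1-x_3 .
\]
Hence $M_t$ is smooth at $p$, with Levi form
\begin{equation}\label{leviform}
|\xi_1|^2+2|\xi_2|^2-|\xi_3|^2-|u|^2+|z|^2
\end{equation}
of signature $l$. It has the form \eqref{fibered} with base variable $\xi$, and the fiber through $p$ has the indefinite Levi form $-|u|^2+|z|^2$.

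We record two properties of $H$. First, $H$ has at least two negative coefficients. One is the coefficient of $x_3$. Another comes from a negative coefficient of some $h_{j\sigma}$, since no other term of $H_1$ has residue $jd+m-\sigma$. Second, for every $b$ of the form \eqref{pack},
\begin{equation}\label{split}
H_1b+H_2=(Ab+1)+\sum_{j=1}^J\sum_{i=0}^{2m}x_2^{jd+i}\,\Theta_{ji}^*,
\end{equation}
where
\begin{align*}
\Theta_{jm}&=k_j+\sum_\sigma h_{j\sigma}b_\sigma,\\
\Theta_{ji}&=W_j(1+b_{i'})+\sum_\sigma h_{j\sigma}b_{\sigma+i-m}\qquad(i\ne m).
\end{align*}
Here $i'=i$ for $i<m$ and $i'=i-m-1$ for $i>m$, and unknowns with indices out of range are zero. The residues of $Ab+1$ lie in $[0,m]$. So no two summands in \eqref{split} have a monomial in common.

\medskip
\emph{Proof of (b).} Let $(b_\sigma)$ be an admissible solution and put $a=1+x_3b$. The definition of admissibility gives, for all $\sigma$ and $\sigma'$,
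\begin{gather*}
b_0\le1+(x+y)b_0,\qquad b_\sigma\le2b_{\sigma-1}\ \ (\sigma\ge1),\\
b_\sigma\le(1+x)(1+y)+2(x^2+y^2)b_\sigma,\qquad b_\sigma\le1+2b_{\sigma'} .
\end{gather*}
The first two inequalities give $Ab+1\ge0$. Thus $aA=A+x_3Ab$ has exactly two negative coefficients, those of $1$ and $x_3$. The third gives $b\le B_1+(2x_1^2+2x_2^{2L})b$, so the constant term is the only negative coefficient of $aB$.

The fourth inequality and the choice of $W_j$ give $\Theta_{ji}\ge0$ for $i\ne m$. Also $\Theta_{jm}\ge0$ by \eqref{system}. Hence $H_1b+H_2\ge0$. Since $b\ge1$, we also have $H_0b+H_1\ge H_0+H_1\ge0$. Therefore
\[
aH=H_0+x_3(H_0b+H_1)+x_3^2(H_1b+H_2)+x_3^3H_2b\ge0 .
\]
Altogether $a\rho$ has $2+(l-1)=l+1$ negative coefficients.

\medskip
\emph{Proof of (a).} By Lemma \ref{fiber} the embedding has a lift with multiplier $\pm a$, where $a=a(\xi,\bar\xi)$ and $a(\xi,0)\equiv1$. The coefficient matrix of $a\rho$ at the origin is block diagonal, with blocks corresponding to $1$, $u_i$, $z_i$ and $w$. Hence $a$ has rank at most $N+2$, and for either sign
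\begin{equation}\label{count}
\nu(\pm a\rho)=\nu(\pm aA)+\nu(\pm aH)+(l-1)\nu(\pm aB)+(n-l-2)\nu(\pm a).
\end{equation}
Let $\gamma$ be the coefficient of $|\xi_3|^2$ in $a$. The principal submatrices indexed by the monomials $1$ and $\xi_3$ are diagonal, with entries
\begin{equation}\label{two}
a:\ (1,\gamma),\qquad aA:\ (-1,-\gamma),\qquad aB:\ (-1,1-\gamma),\qquad aH:\ (1,\gamma-1).
\end{equation}

We first exclude the minus sign. Apply \eqref{levi} and \eqref{leviform} on the slice $u=z=0$. This gives $\nu(-aA)+\nu(-aH)\ge3$. By \eqref{two}, $\nu(-a)\ge1$ and $\nu(-a)+\nu(-aB)\ge2$. Thus $\nu(-a\rho)\ge n-l+2>l+1$. So the multiplier is $a$, and $\nu(a\rho)\le l+1$.

By \eqref{two}, $\nu(aB)\ge1$ and $\nu(aA)+\nu(aH)\ge2$. These already account for $l+1$ negative squares in \eqref{count}. Hence
\begin{equation}\label{exact}
a\succeq0,\qquad\nu(aB)=1,\qquad\nu(aA)+\nu(aH)=2 .
\end{equation}
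Since $(aB)(\xi,0)\equiv-1$, the constant term of $aB$ is a block by itself. Therefore
\begin{equation}\label{B}
aB+1\succeq0,
\end{equation}
and in particular $\gamma\le1$.

We next observe that the polynomials $A+1$ and $B+1$ have no monomial in common. Consequently, for a series $f\ge0$ with $f(0)=1$,
\begin{equation}\label{nogrowth}
fA+1\ge0\ \text{ and }\ fB+1\ge0\quad\Longrightarrow\quad f=1 .
\end{equation}
Indeed, the hypotheses say that $f\le1+(A+1)f$ and $f\le1+(B+1)f$. A nonconstant monomial of least degree in $f$ would then occur in both $A+1$ and $B+1$. The same argument applies after setting $x_3=0$.

Suppose that $\gamma<1$. By \eqref{two} and \eqref{exact}, $\nu(aA)=\nu(aH)=1$. As in \eqref{B}, we get $aA+1\succeq0$. Now \eqref{nogrowth} gives $a^\flat=1$, and so $a=1$ because $a\succeq0$. But then $\nu(aH)=\nu(H)\ge2$, a contradiction.

Thus $\gamma=1$. By \eqref{two} and \eqref{exact},
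\begin{equation}\label{H}
\nu(aA)=2,\qquad aH\succeq0 .
\end{equation}
The diagonal entry of $aB+1$ at $\xi_3$ is now zero, so by \eqref{B} the corresponding column vanishes. This column is $\xi_3-(\partial a/\partial\bar\xi_3)(\xi,0)$. Hence the columns of $aA$ with indices $1$ and $\xi_3$ are $-1$ and $-\xi_3$. They form a block with two negative squares, and \eqref{H} gives
\begin{equation}\label{A}
aA+1+|\xi_3|^2\succeq0 .
\end{equation}

We have now located all the negative squares, and we pass to diagonal parts. Write $a^\flat=\sum_k\alpha_k(x_1,x_2)x_3^k$. Setting $x_3=0$ in \eqref{B} and \eqref{A} and using \eqref{nogrowth}, we get $\alpha_0=1$. For $k\ge2$, \eqref{A} gives $0\le\alpha_k\le(A+1)\alpha_k$, so $\alpha_k=0$ by Lemma \ref{iterate}. Thus $a^\flat=1+x_3b$, with $b\ge0$ and $b(0)=\gamma=1$. By \eqref{B} and Lemma \ref{iterate},
\[
0\le b\le\frac{B_1}{1-2x_1^2-2x_2^{2L}} .
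\]
So all residues of $b$ lie in $[0,m-1]$, and $b$ has the form \eqref{pack} with $b_\sigma\ge0$. The coefficient of $x_3^2$ in $a^\flat H$ is $H_1b+H_2$, and it is nonnegative by \eqref{H}. By \eqref{split} we have $\Theta_{jm}\ge0$ for all $j$. This says that $(b_\sigma)$ solves \eqref{system}.

Finally, let $c(\xi_1,\bar\xi_1)$ be the coefficient of $\xi_3\bar\xi_3$ in the restriction of $a$ to $\xi_2=0$. Its matrix is a principal submatrix of that of $a$. Hence $c\succeq0$ and $\operatorname{rank}c\le N+2$, and $c^\flat=b_0(x_1,0)$. The corresponding principal submatrix in \eqref{A} gives $1-(1-|\xi_1|^2)c\succeq0$. By Lemma \ref{trace}, the coefficients of $b_0(x,0)$ have sum at most $N+2$. This completes the proof of Theorem \ref{encode}. \qed

\section{Proof of Theorem \ref{diff}}

We first show that any polynomial multiple of \eqref{rho} with few negative squares yields an embedding at $p$, even if the multiplier vanishes there.

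\begin{lemma}\label{move}
Let $\rho$ be given by \eqref{rho}, with $n>2l$. If $\nu(a\rho)\le l+1$ for some nonzero real polynomial $a$, then $\mu(M_t,p)<\infty$.
\end{lemma}

\begin{proof}
Write $a\rho=a'\rho^k$, where $\rho$ does not divide $a'$. Since $\rho$ is irreducible, there is a point $q=(\xi^0,\eta^0)\in M_t$, as close to $p$ as we like, at which $a'\ne0$.

Suppose that $k\ge2$. In suitable coordinates centered at $q$ on the Segre variety of $q$, we have $\rho=\Lambda+O(|\zeta|^3)$, where $\Lambda=-\sum_{i\le l}|\zeta_i|^2+\sum_{l<i\le n}|\zeta_i|^2$. Dilating and passing to the limit gives $\nu(\pm\Lambda^k)\le l+1$ for one of the two signs. However, $\Lambda^k$ has at least $l(n-l)$ negative coefficients and at least $\binom{n-l+1}{2}$ positive ones, and both numbers exceed $l+1$. Hence $k=1$. Moreover $a(q,\bar q)>0$, since otherwise \eqref{levi} would give $\nu(a\rho)\ge n-l+1>l+1$.

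Thus $a$ is the multiplier of an embedding of $(M_t,q)$. By Lemma \ref{fiber}, near $q$ it is a function of $\xi$ times the squared modulus of a nonvanishing holomorphic function. Let $a_2(\xi,\bar\xi)$ be the polynomial obtained from $a$ by fixing the fiber coordinates at $\eta^0$. Then $a_2$ is positive at $\xi^0$ and $\nu(a_2\rho)\le l+1$.

Apply \eqref{levi} on the slice $z=0$, at a point of $M_t$ over $\xi^0$ and near $p$. We obtain
\[
\nu(a_2A)+\nu(a_2H)+(l-1)\nu(a_2B)\ge l+1 .
\]
By \eqref{count}, $\nu(a_2)=0$. So $a_2=|G|^2$ for a polynomial mapping $G$, and we may assume that the components of $G$ have no common factor.

Both $\nu(a_2A)$ and $\nu(a_2B)$ are positive. They cannot both exceed $1$, since $2l>l+1$. So for $C=A$ or $C=B$ we have
\[
|G|^2C=|G'|^2-|g|^2,
\]
with a polynomial mapping $G'$ and a scalar polynomial $g$. Near $0$ the values of $C$ are at most $-1/2$, so $|G|^2\le2|g|^2$ pointwise. If $g(0)=0$, an irreducible factor of $g$ would then divide every component of $G$. Hence $g(0)\ne0$. Near $0$ the norm of $G'/g$ is at most $1$ and is not identically $1$. By the maximum principle it is less than $1$ at $0$. Thus $a_2(0)>0$, and $a_2$ is the multiplier of an embedding at $p$.
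\end{proof}

\emph{Proof of Theorem \ref{diff}.} Let $\rho_t$ be the polynomial \eqref{rho} used for Theorem \ref{main}, with $(n-1,l')$ in place of $(n,l)$. Add a variable $v\in\mathbb{C}$. Put $\kappa=\kappa_0t$, where $\kappa_0\ge2$ is an integer to be chosen, and define
\[
\tilde\rho_t=\rho_t+|v|^2\Big(|v-\kappa|^2+|\xi_3|^2+|w|^2+\sum_{i=l+1}^{l'-1}|u_i|^2\Big).
\]
Let $\tilde p_t$ be the point with $z_1=1$, $v=\kappa$ and all other coordinates zero. The complex tangent space there is $\{dz_1=0\}$, and the Levi form is diagonal. It is negative in the directions $u_1,\ldots,u_l$ and positive in all the others. So the signature is $l$.

If $t\in E$, section 6 provides a polynomial $a=1+x_3b$ with $b\ge0$ and $\nu(a\rho_t)=l'+1$. Since $a(\tilde\rho_t-\rho_t)\succeq0$, we have $a\tilde\rho_t=\langle F,F\rangle$ for a polynomial mapping $F$ and a form with $l'+1$ negative squares. As $a$ has no zeros, $F$ defines an embedding into some $Q^N_{l'}$ at every Levi-nondegenerate point of $\tilde M_t$.

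Conversely, suppose that $(\tilde M_t,\tilde p_t)$ embeds into $Q^N_{l'}$. The polynomial $\tilde\rho_t$ has the form \eqref{fibered} with base variables $(\xi,v)$, and none of its coefficient functions vanishes at $\tilde p_t$. Lemma \ref{rational} gives a nonzero real polynomial $\tilde a$ with $\nu(\tilde a\tilde\rho_t)\le l'+1$. Let $\tilde a_k$ be the nonzero homogeneous part of $\tilde a$ of least degree $k$ in $(v,\bar v)$. Replace $v$ by $\varepsilon v$, divide by $\varepsilon^k$ and let $\varepsilon\to0^+$. This gives $\nu(\tilde a_k\rho_t)\le l'+1$. Fixing a generic value of $v$, we obtain a nonzero real polynomial $a$ with $\nu(a\rho_t)\le l'+1$. Since $n-1>2l'$, Lemma \ref{move} applies, and Theorem \ref{main} shows that $t\in E$.

Finally, let $l=0$. Substitute
\[
v=\kappa+v'/\kappa,\qquad(\xi_3,u,w)=(\xi_3',u',w')/\kappa .
\]
In the new coordinates, $\tilde\rho_t$ differs from the strongly convex polynomial
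\[
-1+|\xi_1|^2+2|\xi_2|^2+|\xi_2|^{2L}+|\xi_3'|^2+|u'|^2+|z|^2+|w'|^2+|v'|^2
\]
by a polynomial of bounded degree with coefficients $O(t/\kappa^2)$. If $\kappa_0$ is large, then for every $t$ the component of $\tilde M_t$ through $\tilde p_t$ is compact and strongly convex, and $|v-\kappa|\le2/\kappa$ on it. For $t\in E$, the mapping $F$ above can be chosen so that its components include nonzero multiples of
\[
1,\quad\xi_1,\quad\xi_2,\quad z_i,\quad v(v-\kappa),\quad v\xi_3,\quad vu_i,\quad vw .
\]
These functions separate the points of this component, so the embedding is global. \qed

\begin{thebibliography}{BEH2}

\bibitem[BEH1]{BEH1} M.~S. Baouendi, P. Ebenfelt and X. Huang, Super-rigidity for CR embeddings of real hypersurfaces into hyperquadrics, \emph{Adv. Math.} 219 (2008), 1427--1445.

\bibitem[BEH2]{BEH2} M.~S. Baouendi, P. Ebenfelt and X. Huang, Holomorphic mappings between hyperquadrics with small signature difference, \emph{Amer. J. Math.} 133 (2011), 1633--1661.

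\bibitem[BH]{BH} M.~S. Baouendi and X. Huang, Super-rigidity for holomorphic mappings between hyperquadrics with positive signature, \emph{J. Differential Geom.} 69 (2005), 379--398.

\bibitem[BM]{BM} S. Bochner and W.~T. Martin, \emph{Several Complex Variables}, Princeton University Press, 1948.

\bibitem[DA]{DA} J.~P. D'Angelo, \emph{Several Complex Variables and the Geometry of Real Hypersurfaces}, CRC Press, 1993.

\bibitem[ES]{ES} P. Ebenfelt and R. Shroff, Partial rigidity of CR embeddings of real hypersurfaces into hyperquadrics with small signature difference, \emph{Comm. Anal. Geom.} 23 (2015), 159--190.

\bibitem[Fo86]{Fo86} F. Forstneri\v{c}, Embedding strictly pseudoconvex domains into balls, \emph{Trans. Amer. Math. Soc.} 295 (1986), 347--368.

\bibitem[Fo89]{Fo89} F. Forstneri\v{c}, Extending proper holomorphic mappings of positive codimension, \emph{Invent. Math.} 95 (1989), 31--62.

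\bibitem[GLV]{GLV} D. Grundmeier, J. Lebl and L. Vivas, Bounding the rank of Hermitian forms and rigidity for CR mappings of hyperquadrics, \emph{Math. Ann.} 358 (2014), 1059--1089.

\bibitem[HX]{HX} X. Huang and M. Xiao, Chern--Moser--Weyl tensor and embeddings into hyperquadrics, arXiv:1606.09145.

\bibitem[HZa]{HZa} X. Huang and D. Zaitsev, Non-embeddable real algebraic hypersurfaces, \emph{Math. Z.} 275 (2013), 657--671.

\bibitem[HZh]{HZh} X. Huang and Y. Zhang, Monotonicity for the Chern--Moser--Weyl curvature tensor and CR embeddings, \emph{Sci. China Ser. A} 52 (2009), 2617--2627.

\bibitem[KX]{KX} I. Kossovskiy and M. Xiao, On the embeddability of real hypersurfaces into hyperquadrics, \emph{Adv. Math.} 331 (2018), 239--267.

\bibitem[MSZ]{MSZ} A. Mehta, W. Slofstra and Y. Zhao, Positivity is undecidable in tensor products of free algebras, arXiv:2312.05617.

\bibitem[Na]{Na} P. Narendran, Solving linear equations over polynomial semirings, in \emph{Proceedings of the 11th Annual IEEE Symposium on Logic in Computer Science} (1996), 466--472.

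\bibitem[We]{We} S.~M. Webster, Some birational invariants for algebraic real hypersurfaces, \emph{Duke Math. J.} 45 (1978), 39--46.

\bibitem[Za]{Za} D. Zaitsev, Obstructions to embeddability into hyperquadrics and explicit examples, \emph{Math. Ann.} 342 (2008), 695--726.

\end{thebibliography}

\end{document}
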